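\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\ra}{\longrightarrow}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{qst}[lma]{Question}
\newtheorem{cor}[lma]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmr}[lma]{Remark}
\newtheorem{ntt}[lma]{Notation}
\newtheorem{dsc}[lma]{}

\begin{document}

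\title[Double covers of an elliptic curve]
{Double covers of a general elliptic curve have rational moduli in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two theorems on the moduli of bielliptic curves:
\begin{itemize}
\item For every complex elliptic curve $E$ with $j(E)\neq 0,1728$ and every
$g\geq 2$, the moduli space of double covers of $E$ of genus $g$ is rational.
This is the analogue over a base of genus one of the theorem of Katsylo and
Bogomolov on hyperelliptic curves.
\item If $g-1$ is square free, the moduli space of all bielliptic curves of
genus $g$ has an integral decomposition of the diagonal. For the other genera
we bound its torsion order.
\end{itemize}
We do not decide whether the second space is rational.
\end{abstract}
\maketitle

%
\section{Introduction}
%
\begin{dsc}
Katsylo and Bogomolov proved that the moduli space of double covers of $\BP^1$
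of genus $g$ is rational for every $g$ (see \cite{Kat}, \cite{BK}). The next
case is a base of genus one. Denote by $\cB_g$ the coarse moduli space of double
covers $C\ra E$ of smooth curves of genera $g\geq2$ and $1$. Denote by
$\cB_g(E)$ the moduli space of the covers of a fixed curve $E$, taken up to the
automorphisms of this curve. The two spaces are unirational, of dimensions $2g-2$
and $2g-3$. For $g\geq 6$ a curve has at most one bielliptic involution, by the
Castelnuovo--Severi inequality, so both spaces inject into $\cM_g$.
\end{dsc}

\begin{qst}\label{Qmain}
Is $\cB_g(E)$ rational? Is $\cB_g$?
\end{qst}

\begin{dsc}
The earlier results concern low genus. Bardelli and Del Centina proved that
$\cB_4$ and $\cB_3$ are rational (see \cite{BC1}, \cite{BC2}), and Casnati and
Del Centina proved the same for $\cB_5$ (see \cite{CC}). For arbitrary genus the
results known to us stop at unirationality; see \cite{St} for the
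corresponding locus in the Hilbert scheme. The spaces $\cB_g(E)$ were studied in
positive characteristic in \cite{CDG}. For comparison, the trigonal loci are
rational in every genus $g\geq5$, by the work of Shepherd-Barron and Ma
(see \cite{Ma}).

Our main result answers the first half of Question \ref{Qmain} in all genera,
for all but two curves $E$:
\end{dsc}

\begin{thm}\label{Tfixed}
Let $E$ be a complex elliptic curve with $j(E)\neq0,1728$. Then $\cB_g(E)$ is
rational for every $g\geq2$.
\end{thm}

\begin{ntt}
All fields contain $\BC$. We set $n:=g-1$, and write $\rad(n)$ for the product
of the primes dividing $n$. The origin of an elliptic curve is denoted by $o$.
The points of $\BP(V)$ are the lines in $V$.
\end{ntt}

\begin{dsc}
Thus $\cB_g$ is fibered over the $j$-line, and all the fibers, with at most two
exceptions, are rational. This does not imply that $\cB_g$ is rational, and for
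the second half of Question \ref{Qmain} we have only a partial result. It is
stated in terms of the torsion order (see Definition \ref{Dtor}):
\end{dsc}

\begin{thm}\label{Ttotal}
The torsion order of $\cB_g$ divides $(n/\rad(n))^2$. In particular, if $g-1$ is
square free, then every smooth projective model of $\cB_g$ has an integral
decomposition of the diagonal.
\end{thm}

\begin{dsc}
The genera for which $g-1$ is square free have density $6/\pi^2$. For these
genera, a smooth projective model $X$ of $\cB_g$ has the following properties,
which are standard consequences of such a decomposition (see \cite{Me},
\cite{CV}, \cite{Vo}):
\begin{itemize}
\item The groups $H^i_{\mathrm{nr}}(X,\BQ/\BZ)$ vanish for all $i>0$. In
particular $H^3(X,\BZ)$ has no torsion.
\item The integral Hodge conjecture holds on $X$ in degrees $4$ and $2\dim X-2$.
\end{itemize}
\end{dsc}

\begin{dsc}
In Section \ref{Sdiv} we reduce both theorems to statements on quotients of a
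linear system by torsion points. Theorem \ref{Ttotal} is proved in Section
\ref{Storsion}, one prime at a time. Theorem \ref{Tfixed} is proved in Sections
\ref{Stheta} and \ref{Srat}. There the quotient by a cyclic group of torsion
points carries a monomial action of a dihedral group, and the main step is to
linearize this action.
\end{dsc}

%
\section{Technical preliminaries}\label{Sback}
%
\begin{lma}[The no-name lemma, see \cite{CS}]\label{Lnoname}
Let a finite group $H$ act on a purely transcendental extension
$F(x_1,\ldots,x_r)$ of a field $F$. Assume that $H$ preserves $F$, acts faithfully
on it, and preserves the $F$-span of the $x_i$. Then $F(x_1,\ldots,x_r)^H$ is
purely transcendental over $F^H$.
\end{lma}

\begin{dsc}\label{Dnoname}
We also use the geometric form of this lemma. If a finite \'etale group scheme
$H$ acts generically freely on a variety $X$, then an $H$-linearized vector
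bundle $\mathcal{V}$ descends to a dense open subset of $X/H$. Hence
$\BP(\mathcal{V})/H$ is stably birational to $X/H$.
\end{dsc}

\begin{lma}\label{Ldihedral}
Let $D=\langle s,\iota\mid s^n=\iota^2=(s\iota)^2=1\rangle$ act linearly on a
finite dimensional complex vector space $R$, and denote by $\BC(R)$ the field of
fractions of the symmetric algebra of $R$. Let $\zeta$ be a primitive $n$-th root
of unity. Assume that $n\leq2$, or that $\zeta$ is an eigenvalue of $s$ on $R$.
Then $\BC(R)^D$ is purely transcendental over $\BC$.
\end{lma}
\begin{proof}
If $n\leq 2$ then $D$ is Abelian. In a basis of eigenvectors, the invariant
Laurent monomials form a lattice, and a basis of this lattice generates
$\BC(R)^D$ freely.

Let $n\geq3$, and choose $\psi\neq0$ with $s\psi=\zeta\psi$. The vector
$\psi':=\iota\psi$ has eigenvalue $\zeta^{-1}\neq\zeta$, so $\psi,\psi'$ span a
faithful two dimensional representation. It has an invariant complement in $R$.
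By Lemma \ref{Lnoname}, the field $\BC(R)^D$ is purely transcendental over
\[
\BC(\psi,\psi')^D=\BC(\psi\psi',\ \psi^n+\psi'^n).\qedhere
\]
\end{proof}

\begin{dfn}[see \cite{CL}]\label{Dtor}
Let $X$ be a smooth projective geometrically integral variety over a field $k$,
with a rational point $x$. The \emph{torsion order} $\Tor(X/k)$ is the least
positive integer, if there is one, which kills the degree zero part of
$\CH_0(X_F)$ for all the extensions $F$ of $k$. It equals the order of $\eta-x$
in $\CH_0(X_{k(X)})$, where $\eta$ is the generic point. It equals $1$ if and
only if $X$ has an integral decomposition of the diagonal.

The torsion order is a stable birational invariant. We define it for any
$k$-unirational variety by passing to a smooth projective model.
\end{dfn}

\begin{lma}\label{Ltor}
Let $X,X'$ be $k$-unirational varieties.
\begin{enumerate}
\item If there is a dominant rational map $X'\dashrightarrow X$ of degree $d$,
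then $\Tor(X/k)$ divides $d\cdot\Tor(X'/k)$.
\item If $k'/k$ is a finite extension, then $\Tor(X/k)$ divides
$[k':k]\cdot\Tor(X_{k'}/k')$.
\item If $X$ is a torus split by a cyclic extension of $k$, then $\Tor(X/k)=1$.
\end{enumerate}
\end{lma}
\begin{proof}
For (1), choose smooth projective models on which the map is a morphism $f$, and
use $f_*f^*=d$. For (2), apply the same identity to $X_{F\otimes_kk'}\ra X_F$;
the algebra $F\otimes_kk'$ is a product of extensions of $k'$. A torus as in (3)
is retract rational by \cite{EM} and \cite{Sa}, and a retract rational variety
has torsion order $1$ by \cite{Me}.
\end{proof}

\begin{lma}\label{Lfibration}
Let $\cY$ be a smooth projective unirational complex variety, and set
$k:=\BC(\BP^2)$. Let $\cY\ra\BP^2$ be a morphism whose generic fiber $Y$ is
$k$-unirational. Then $\Tor(\cY/\BC)$ divides $\Tor(Y/k)$.
\end{lma}
\begin{proof}
Set $F:=\BC(\cY)=k(Y)$ and $N:=\Tor(Y/k)$, and choose $y\in Y(k)$. The inclusion
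$k\subset F$ is an $F$-point of $\BP^2$. The fiber of $\cY_F$ over this point is
$Y\times_kF$, and it contains the generic point $\eta$. Hence $N(\eta-y)=0$ in
$\CH_0(\cY_F)$. Since $k$ is purely transcendental over $\BC$, we have
$\CH_0(\cY_k)=\CH_0(\cY)=\BZ$. So $y$ is rationally equivalent to a point
$x\in\cY(\BC)$, and $N(\eta-x)=0$.
\end{proof}

\begin{rmr}
Passing to ratios of consecutive coordinates, as we do in Sections
\ref{Storsion} and \ref{Srat}, is a standard device in work on Noether's problem
for monomial groups; see for instance \cite{CK}.
\end{rmr}

%
\section{Representing double covers by divisors}\label{Sdiv}
%
\begin{dsc}
In this section we describe $\cB_g(E)$ and $\cB_g$ as quotients of linear
systems. A double cover of $E$ of genus $g$ is determined by a pair $(L,B)$,
where $L\in\Pic^n(E)$ and $B\in|L^2|$ is a reduced divisor. Every such pair occurs.
\end{dsc}

\begin{lma}\label{Lfixed}
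If $j(E)\neq0,1728$, then $\cB_g(E)$ is birational to $|2n\cdot o|/G$, where
$G:=E[n]\rtimes\{\pm1\}$.
\end{lma}
\begin{proof}
The automorphism group of the curve $E$ is $E\rtimes\{\pm1\}$. The translations
act transitively on $\Pic^n(E)$, with stabilizer $E[n]$. So we may assume that
$L=\cO_E(n\cdot o)$, and the stabilizer of this class is $G$.
\end{proof}

\begin{lma}\label{Lgeneric}
Let $E$ be the curve $y^2=x^3+ax+b$ over $k:=\BC(a,b)$. The function field of
$|2n\cdot o|/E[n]$ is a purely transcendental extension of $\BC(\cB_g)$, of
transcendence degree one.
\end{lma}
\begin{proof}
Let $\cY^\circ$ be the complex variety of triples $(a,b,B)$, where
$4a^3+27b^2\neq0$ and $B\in|2n\cdot o|$ is a reduced divisor on $E_{a,b}$, taken
modulo $E_{a,b}[n]$. Its function field is the one in the statement. The pair
$(\cO(n\cdot o),B)$ defines a surjective morphism $\cY^\circ\ra\cB_g$.

An isomorphism $E_{a,b}\ra E_{a',b'}$ which respects the class of
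$\cO(n\cdot o)$ is a translation by an $n$-torsion point, followed by a map
$(x,y)\mapsto(\lambda^2x,\lambda^3y)$. So the fibers of the morphism are the
orbits of an action of $\BG_m$, and they have dimension one. The lemma follows
from Rosenlicht's theorem on cross sections.
\end{proof}

%
\section{The quotient by the torsion points}\label{Storsion}
%
\begin{dsc}
Here we prove Theorem \ref{Ttotal}. The idea is to pass to an extension of degree
prime to $p$, over which the Galois action on $E[p]$ is unipotent. After we
divide by the invariant subgroup of order $p$, the Galois group itself acts as
one of the two generators of a Heisenberg group. We can then exchange the roles
of the two generators.
\end{dsc}

\begin{lma}\label{Lsecond}
Let $p$ be an odd prime, $\omega$ a primitive $p$-th root of unity, and $x_j$,
$j\in\BZ/p$, homogeneous coordinates on $\BP^{p-1}$ over a field $\kappa$. The
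field of invariants of $x_j\mapsto\omega^jx_j$ is generated by the functions
\[
y_j:=x_{j-1}x_{j+1}/x_j^2.
\]
It is the function field of a second $\BP^{p-1}$, with homogeneous coordinates
$u_j$ such that $y_j=u_{j+1}/u_j$.
\end{lma}
\begin{proof}
The $y_j$ are invariant, and $x_{j+1}/x_j=(x_1/x_0)y_1\cdots y_j$. So $x_1/x_0$
generates $\kappa(\BP^{p-1})$ over $\kappa(y_0,\ldots,y_{p-1})$. Multiplying these
identities for $0\leq j<p$, we see that $(x_1/x_0)^p$ lies in the smaller field.
The extension thus has degree at most $p$, which proves the first assertion.
Since $\prod y_j=1$, the functions $y_1,\ldots,y_{p-1}$ generate a field of
transcendence degree $p-1$. They are therefore algebraically independent, which
proves the second.
\end{proof}

\begin{ntt}\label{Nk}
Until the end of the proof of Proposition \ref{Pprime}, $p$ is a prime and $E$ is
an elliptic curve over a field $k_1$, with a rational point $P$ of order $p$. Set
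$k_2:=k_1(E[p])$, and complete $P$ to a basis $P,Q$ of $E[p]$. By the Weil
pairing, either $k_2=k_1$, or $\gal(k_2/k_1)$ has order $p$ and is generated by an
element $\rho$ with $\rho(Q)=Q+P$.
\end{ntt}

\begin{prp}\label{Pheis}
If $p$ is odd, then $|p\cdot o|/E[p]$ is rational over $k_1$.
\end{prp}
\begin{proof}
Set $V:=H^0(E,\cO(p\cdot o))$. Let $T,S,I$ be linear automorphisms of
$V^*\otimes k_2$ which induce the translations by $P,Q$ and the map $-1$
respectively. We take $T$ and $I$ to be defined over $k_1$. The commutator pairing
of the theta group is non-degenerate (see \cite{Mu}), so $TS=\omega ST$ for a
primitive $p$-th root of unity $\omega$.

\smallskip\noindent\emph{Claim 1. We may assume that $T^p=S^p=1$:}
There are $c,\lambda\in k_1^*$ with $T^p=c$ and $ITI^{-1}=\lambda T^{-1}$. Taking
$p$-th powers gives $c^2=\lambda^p$. As $p$ is odd, $c$ is a $p$-th power in
$k_1$, and we can rescale $T$. The same argument applies to $S$ over $k_2$.

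\smallskip
The eigenvalues of $T$ are now the $p$-th roots of unity, each with multiplicity
one. Choose $0\neq x_0\in V^*$ fixed by $T$, and set $x_j:=S^jx_0$. Then
$Tx_j=\omega^jx_j$ and $Sx_j=x_{j+1}$. Let $y_j,u_j$ be as in Lemma
\ref{Lsecond}, with $\kappa=k_2$. If $k_2=k_1$, the statements on $\rho$ below
are to be omitted.

\smallskip\noindent\emph{Claim 2. On the $T$-invariants, $S$ acts by
$u_j\mapsto u_{j+1}$, and $\rho$ acts semilinearly by $u_j\mapsto\omega^ju_j$:}
The first assertion is clear. The map $\rho(S)$ induces the translation by $Q+P$,
so $\rho(S)=c'ST$ for a scalar $c'$. For $j\geq0$ we get
\[
\rho(x_j)=\rho(S)^jx_0=c'^j\omega^{j(j-1)/2}x_j.
\]
Hence $\rho(y_j)=\omega y_j$ for all $j$.

\smallskip\noindent\emph{Claim 3. The invariants of $T,S,\rho$ are purely
transcendental over $k_1$:}
Set $v_l:=\sum_j\omega^{-jl}u_j$. Then
\[
Sv_l=\omega^lv_l,\qquad \rho(v_l)=v_{l-1}.
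\]
Apply Lemma \ref{Lsecond} again, now to the $v_l$. The invariants of $T$ and $S$
form the function field over $k_2$ of a third $\BP^{p-1}$, with coordinates $w_l$
such that $\rho(w_l)=w_{l-1}$. The functions $w_l/\sum_iw_i-1/p$ generate this
field, and they span a $\rho$-invariant vector space of dimension $p-1$. The claim
follows from Lemma \ref{Lnoname}.
\end{proof}

\begin{prp}\label{Pprime}
If $p$ divides $n$, then $|2n\cdot o|/E[p]$ has torsion order $1$ over $k_1$.
\end{prp}
\begin{proof}
Set $e:=2n/p$, $V:=H^0(\cO(p\cdot o))$ and $W:=H^0(\cO(2n\cdot o))$. The theta
group of $\cO(p\cdot o)$ is an extension of $E[p]$ by $\BG_m$. It acts on $V$,
$W$ and $\det V$, and the weights of $\BG_m$ on these spaces are $1,e$ and $p$.

\smallskip\noindent\emph{The case $p\nmid e$:}
Since $e$ is even, $p$ is odd. Choose integers $i,j$ with $1-ie+jp=0$. The group
$\BG_m$ acts trivially on the vector bundles
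\[
W\otimes\cO_{\BP(V)}(e),\qquad
V\otimes(\det V)^{\otimes j}\otimes\cO_{\BP(W)}(i),
\]
so they are $E[p]$-linearized. Both have projectivization $\BP(V)\times\BP(W)$.
The group $E[p]$ acts faithfully, hence generically freely, on both factors. By
\ref{Dnoname}, the quotients $\BP(W)/E[p]$ and $\BP(V)/E[p]$ are stably
birational. We conclude by Proposition \ref{Pheis}.

\smallskip\noindent\emph{The case $p\mid e$:}
The space $W':=W\otimes(\det V)^{\otimes(-e/p)}$ is a linear representation of
$E[p]$, and $\BP(W')=\BP(W)$. The space $W'^*\otimes k_2$ is the sum of the
eigenspaces of $E[p]$, and $\gal(k_2/k_1)$ permutes them. In each invariant
eigenspace choose a basis defined over $k_1$. In each of the other orbits, which
are free, choose a basis of one eigenspace and take its conjugates. We get
homogeneous coordinates which are eigenvectors and are permuted by the Galois
group.

Let $\Lambda$ be the lattice of $E[p]$-invariant Laurent monomials of degree zero
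in these coordinates. The function field of the quotient is
$k_2(\Lambda)^{\gal(k_2/k_1)}$. This is the function field of a torus split by
$k_2$, and Lemma \ref{Ltor}(3) applies.
\end{proof}

\begin{cor}\label{Cany}
For any elliptic curve $E$ over a field $k$, the torsion order of
$Y:=|2n\cdot o|/E[n]$ over $k$ divides $(n/\rad(n))^2$.
\end{cor}
\begin{proof}
This is clear for $n=1$. Otherwise let $p$ be a prime divisor of $n$, and set
$Y_p:=|2n\cdot o|/E[p]$. There are $p^2-1$ points of order $p$ on $E$, so one of
their Galois orbits has cardinality prime to $p$. By Proposition \ref{Pprime} and
Lemma \ref{Ltor}(2), the number $\Tor(Y_p/k)$ is prime to $p$. By Lemma
\ref{Ltor}(1) it divides $p^2$. So it equals $1$.

The map $Y_p\ra Y$ has degree $(n/p)^2$. Hence $\Tor(Y/k)$ divides $(n/p)^2$ for
every prime $p\mid n$. The greatest common divisor of these numbers is
$(n/\rad(n))^2$.
\end{proof}

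\begin{proof}[Proof of Theorem \ref{Ttotal}]
Take $k$ and $E$ as in Lemma \ref{Lgeneric}, and $Y$ as in Corollary \ref{Cany}.
Let $\cY$ be a smooth projective complex model of the field $k(Y)$, on which
$(a:b:1)$ is a morphism to $\BP^2$. It is unirational, because $Y$ is
$k$-unirational. By Lemma \ref{Lgeneric} it is stably birational to $\cB_g$. Now
apply Lemma \ref{Lfibration} and Corollary \ref{Cany}.
\end{proof}

%
\section{Theta coordinates}\label{Stheta}
%
\begin{dsc}
From now on $E=\BC/(\BZ+\BZ\tau)$, and $\zeta:=\exp(2\pi i/n)$. We denote by $K$
the function field of $|2n\cdot o|$. In this section we write down the action on
$K$ of the group $G$ of Lemma \ref{Lfixed}. For even $n$ we then split off a part
of $K$ on which the action is already linear.
\end{dsc}

\begin{lma}\label{Ltheta}
There are homogeneous coordinates $x_j$, $j\in\BZ/2n$, on $|2n\cdot o|$, and
generators $s,t$ of $E[n]$, such that $s,t$ and $\iota:=-1$ act on $K$ by
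\[
s:x_j\mapsto x_{j+2},\qquad t:x_j\mapsto\zeta^jx_j,\qquad
\iota:x_j\mapsto x_{-j}.
\]
\end{lma}
\begin{proof}
The functions
\[
\theta_j(z):=\sum_{l\equiv j\ (2n)}\exp\Big(\frac{\pi i l^2\tau}{2n}+2\pi ilz\Big)
\]
form a basis of the sections of a line bundle of degree $2n$. The zeros of
$\theta_0$ are the points $\tau/2+(2l+1)/4n$ for $0\leq l<2n$. Their sum is
$n\tau+n$, so the bundle is $\cO(2n\cdot o)$. We have
\[
\begin{aligned}
\theta_j(z+\tau/n)&=\exp(-2\pi i\tau/n-4\pi iz)\,\theta_{j+2}(z),\\
\theta_j(z+1/n)&=\zeta^j\theta_j(z),\\
\theta_j(-z)&=\theta_{-j}(z).
\end{aligned}
\]
Take the $x_j$ to be the dual basis, and $s=\pm\tau/n$, $t=\pm1/n$ with the
appropriate signs.
\end{proof}

\begin{ntt}\label{Nz}
We define an integer $r$ and linear forms $z_j$, $j\in\BZ/2r$, as follows:
\begin{itemize}
\item If $n$ is odd, then $r:=n$ and $z_j:=x_j$.
\item If $n$ is even, then $r:=n/2$ and $z_j:=x_j+x_{j+n}$. In this case we also
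set
\[
e_j:=\frac{x_j-x_{j+n}}{x_j+x_{j+n}}\quad(j\in\BZ/2n),
\qquad\text{so that } e_{j+n}=-e_j.
\]
\end{itemize}
Denote by $K_0\subset K$ the field generated by the ratios of the $z_j$. Its
transcendence degree is $2r-1$.
\end{ntt}

\begin{lma}\label{Lsplit}
The field $K_0$ is preserved by $G$, which acts by
\[
s:z_j\mapsto z_{j+2},\qquad t:z_j\mapsto\zeta^jz_j,\qquad
\iota:z_j\mapsto z_{-j}.
\]
If $n$ is odd then $K=K_0$. If $n$ is even then $K=K_0(e_0,\ldots,e_{n-1})$, these
$n$ generators are algebraically independent over $K_0$, and
\[
s(e_j)=e_{j+2},\qquad t(e_j)=e_j,\qquad\iota(e_j)=e_{-j}.
\]
\end{lma}
\begin{proof}
Only the even case needs a proof. The forms $x_j$ and $x_{j+n}$ have the same
eigenvalue under $t$, and the formulas follow. Since $2x_j=(1+e_j)z_j$, the $e_j$
generate $K$ over $K_0$. The transcendence degrees of $K$ and $K_0$ are $2n-1$ and
$n-1$.
\end{proof}

%
\section{Rationality of the space of covers of a fixed curve}\label{Srat}
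%
\begin{dsc}
The subgroup $\langle t\rangle$ is normal in $G$, and the quotient
$D=\langle s,\iota\rangle$ is the dihedral group of Lemma \ref{Ldihedral}. We will
show that $D$ acts linearly on suitable generators of $K^{\langle t\rangle}$.
\end{dsc}

\begin{ntt}\label{Nab}
For $i\in\BZ/r$ set
\[
a_i:=\frac{z_{2i+1}}{z_{2i}},\qquad b_i:=\frac{z_{-2i-1}}{z_{-2i}}.
\]
Up to inversion, these are all the ratios of consecutive $z_j$, so they generate
$K_0$. The action on them is
\[
\begin{aligned}
s&:\ a_i\mapsto a_{i+1},& b_i&\mapsto b_{i-1},\\
t&:\ a_i\mapsto\zeta a_i,& b_i&\mapsto\zeta^{-1}b_i,\\
\iota&:\ a_i\mapsto b_i,& b_i&\mapsto a_i.
\end{aligned}
\]
Set
\[
\alpha:=\sum_ia_i,\qquad\beta:=\sum_ib_i,\qquad
a_i':=a_i/\alpha,\qquad b_i':=b_i/\beta.
\]
Denote by $F$ the field generated by the $a'_i$ and the $b'_i$, and set
$A:=\prod a'_i$, $B:=\prod b'_i$. The products $\prod a_i$ and $\prod b_i$ both
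equal
\[
w:=\prod_{j\text{ odd}}z_j\Big/\prod_{j\text{ even}}z_j.
\]
Therefore
\begin{equation}\label{Ew}
w=\alpha^rA=\beta^rB.
\end{equation}
Finally, set
\[
q:=\begin{cases}
w/(\alpha\beta)^{(n-1)/2}&\text{if $n$ is odd,}\\
\alpha\beta&\text{if $n$ is even.}
\end{cases}
\]
\end{ntt}

\begin{prp}\label{Pt}
The function $q$ is $G$-invariant, and $K_0^{\langle t\rangle}=F(q)$.
\end{prp}
\begin{proof}
The function $\alpha\beta$ is $G$-invariant. The function $w$ is fixed by $s$ and
$\iota$, and $t(w)=\zeta^rw$. So $w$ is $G$-invariant when $n$ is odd, and $q$ is
$G$-invariant in both cases. As $t$ fixes $F$, we have
$F(q)\subset K_0^{\langle t\rangle}$.

We show next that $\alpha\beta$ and $\alpha^n$ lie in $F(q)$.

\smallskip\noindent\emph{The odd case:}
By \eqref{Ew} we have $w^2=(\alpha\beta)^nAB$, so $q^2=\alpha\beta AB$. Hence
$F(q)$ contains $\alpha\beta$. It then contains $w$, and $\alpha^n=w/A$.

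\smallskip\noindent\emph{The even case:}
Here $\alpha\beta=q$, and by \eqref{Ew}
\[
\alpha^n=(\alpha\beta)^r(\alpha/\beta)^r=q^rB/A.
\]

\smallskip
In both cases $K_0=F(\alpha,\beta)=F(q)(\alpha)$, and this extension of $F(q)$
has degree at most $n$. Since $t(\alpha)=\zeta\alpha$, the automorphism $t$ has
order exactly $n$ on $K_0$. So $F(q)$ is its fixed field.
\end{proof}

\begin{cor}\label{Clinear}
Let $R\subset K$ be the complex vector space spanned by the functions
$a'_i-1/r$ and $b'_i-1/r$, together with the $e_j$ if $n$ is even. Then $D$
preserves $R$. A basis of $R$ and the function $q$ are algebraically independent,
and
\[
K^{\langle t\rangle}=\BC(R)(q).
\]
\end{cor}
\begin{proof}
The maps $s$ and $\iota$ permute the given spanning set. By Lemma \ref{Lsplit} and
Proposition \ref{Pt}, the field $K^{\langle t\rangle}$ is generated by $R$ and
$q$. Since $\sum a'_i=\sum b'_i=1$, the functions $a'_i-1/r$, $b'_i-1/r$ span a
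space of dimension at most $2r-2$. In the even case the $e_j$ span a space of
dimension $n$. Thus $\dim R\leq2n-2$ in both cases. The transcendence degree of
$K^{\langle t\rangle}$ is $2n-1$, so equality holds and the generators are
algebraically independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfixed}]
By Lemma \ref{Lfixed} and Corollary \ref{Clinear}, the function field of
$\cB_g(E)$ is
\[
K^G=\BC(R)^D(q).
\]
By Lemma \ref{Ldihedral} it suffices to find, for $n\geq3$, a non-zero
$\psi\in R$ with $s\psi=\zeta\psi$.

If $n$ is odd, take
\[
\psi:=\sum_{i=0}^{n-1}\zeta^{-i}(a'_i-1/n).
\]
It is non-zero, because the only linear relation between the functions $a'_i-1/n$
is that their sum vanishes.

If $n$ is even, take
\[
\psi:=\sum_{i=0}^{r-1}\zeta^{-i}e_{2i}.
\]
It is non-zero by Lemma \ref{Lsplit}. As $\zeta^{-r}e_{2r}=(-1)(-e_0)=e_0$, we
have $s\psi=\zeta\psi$.
\end{proof}

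\begin{rmr}
Two cases of Question \ref{Qmain} are not settled here.
\begin{itemize}
\item If $j(E)$ is $0$ or $1728$, the proof still shows that $|2n\cdot o|/G$ is
rational. However, $\cB_g(E)$ is a further quotient of this variety, by a group of
order $3$ or $2$.
\item The generators of Section \ref{Srat} depend on the choice of a basis of
$E[n]$, and the monodromy over the $j$-line does not preserve this choice. They
therefore give no parametrization of $\cB_g$ of degree one.
\end{itemize}
\end{rmr}

\end{document}
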